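\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tk}{\mathsf{TK}}

\title{Large balanced clique subdivisions without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured, and Liu and Montgomery proved, that high average degree forces a subdivision of any given complete graph in which all edges become paths of the same length. Wang showed that average degree $d$ forces such a balanced subdivision of a complete graph of order $\Omega(d^c)$, for every $c<1/2$.

We give a short and elementary proof of Wang's theorem, with the bound $\Omega(\sqrt{d/\log d})$. It uses neither expanders nor adjusters, and the only result it quotes is the Lov\'asz local lemma.
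\end{abstract}

\section{Introduction}\label{sec:intro}

To \textit{subdivide} a graph $H$ is to replace its edges by internally disjoint paths. If all these paths have length $\ell$, then the resulting graph is denoted by $\mathsf{T}H^{(\ell)}$ and is called a \textit{balanced subdivision} of $H$. We write $\tk^{(\ell)}_k$ when $H$ is the complete graph $K_k$.

Mader \cite{Mad67} proved in 1967 that a large enough average degree forces a subdivision of $K_k$. Bollob\'as and Thomason \cite{BT98} and Koml\'os and Szemer\'edi \cite{KS96} showed that average degree $O(k^2)$ is enough. Complete bipartite graphs show that this order is best possible, as noted by Jung \cite{Jung70}.

Thomassen \cite{Tho84} conjectured in 1984 that the subdivision in Mader's theorem can be taken to be balanced. This was proved by Liu and Montgomery \cite{LM}. Wang \cite{Wang} then showed that average degree $d$ forces a balanced subdivision of a clique of order $\Omega(d^c)$ for every $0<c<1/2$. Building on his work, Gil Fern\'andez, Hyde, Liu, Pikhurko and Wu \cite{GHLPW} and Luan, Tang, Wang and Yang \cite{LTWY} reached the optimal order $\Omega(\sqrt d)$; see \cite{KLTWYY} for an extension from cliques to all graphs. These proofs pass to a sublinear expander, treat several ranges of density separately, and correct the lengths of paths with gadgets called adjusters. Dragani\'c \cite{Dra} recently sketched a shorter argument of this kind, which requires average degree $2^{C\log^* n}$ in an $n$-vertex graph.

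The purpose of this paper is to give a direct proof of Wang's theorem, in the following slightly stronger form. We make no attempt to optimize the constant.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be an integer, and let $d\ge 2$ satisfy $d\ge 2^{42}k^2\log d$. Then every graph with average degree at least $d$ contains a $\tk^{(\ell)}_k$ for some $\ell\in\N$.
\end{theorem}

Thus one may take $k=\Omega(\sqrt{d/\log d})$, which is $\Omega(d^c)$ for every $0<c<1/2$. This is a factor $\sqrt{\log d}$ below the optimal bound of \cite{GHLPW,LTWY}. The factor is lost only in the final reduction, and for regular graphs our argument gives $\Omega(\sqrt d)$.

The idea is to let the graph choose the length. We give each path a weight, and compare the total weight of the paths of length $j$ between two vertices with a threshold proportional to $2^{-j}j^{-3}$. The threshold must be exceeded somewhere, since otherwise a random walk could avoid itself for arbitrarily long. Suppose that it is first exceeded at length $\ell+2$, between $u$ and $v$. Then a constant proportion of the pairs in $N(u)\times N(v)$ come close to the threshold at length $\ell$, and these pairs contain a $\tk^{(2)}_k$. We replace each of its edges by a random path of length $\ell$. Since all lengths up to $\ell$ obey the threshold, two of these paths rarely meet, and the local lemma gives a $\tk^{(2\ell)}_k$.

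Several ingredients have earlier sources. Looking at the shortest length at which two vertices are joined by too many paths is the method of Conlon, Janzer and Lee \cite{CJL} and Janzer \cite{Jan} for Tur\'an numbers of subdivisions. There the length is fixed and the constants depend on it; the point here is a threshold for which no constant depends on $\ell$. A related notion of heavy walks, weighted by inverse degrees, appears in \cite{Listing}. The induction in Lemma \ref{lem:exceed} follows the counting method of Rosenfeld \cite{Ros}, and the estimate in Lemma \ref{lem:clash} is in the spirit of the bubble bounds for self-avoiding walks \cite{MS}. Treating vertices of very large degree through an auxiliary graph, as we do in Section \ref{sec:proof}, is an idea of K\"uhn and Osthus \cite{KO04}; see also \cite{HMMS}.

Section \ref{sec:pre} collects the tools. Section \ref{sec:construct} carries out the argument above under a condition on the degrees, and Section \ref{sec:proof} reduces Theorem \ref{thm:main} to that case.

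\subsection{Notations}

Graphs are finite and simple. For a graph $G$, we write $e(G)$ for its number of edges and $\Delta(G)$ for its maximum degree. The neighbourhood and degree of a vertex $v$ are $N(v)$ and $\deg(v)$. The length of a path or walk is its number of edges. Logarithms are to base $2$.

\section{Preliminaries}\label{sec:pre}

\subsection{The local lemma}

We use the local lemma in its original symmetric form.

\begin{lemma}[\cite{EL75}]\label{lem:lll}
Let $D\ge1$. Consider finitely many events, each of which has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $4pD\le1$, then with positive probability none of the events occurs.
\end{lemma}

\subsection{Subdivisions with paths of length two}

The following greedy argument is well known; a version of it is used in \cite{LM}.

\begin{lemma}\label{lem:greedy}
Let $k\ge2$ and let $G$ be a graph with no $\tk^{(2)}_k$. Suppose that $A,B\subseteq V(G)$ are disjoint and that every vertex of $A$ has at least $k$ neighbours in $B$. Then there is a graph $F$ on $B$ with exactly $|A|$ edges such that $G$ contains a $\mathsf{T}F^{(2)}$. In particular, $|A|\le\binom{|B|}{2}$.
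\end{lemma}

\begin{proof}
Take the vertices of $A$ in turn, and assign to each a pair of its neighbours in $B$ that has not been assigned before. If this were impossible at some vertex, then all pairs among $k$ of its neighbours would have been assigned to distinct vertices of $A$, giving a $\tk^{(2)}_k$. So the process succeeds, and we take the assigned pairs as the edges of $F$.
\end{proof}

As a consequence we obtain a form of a theorem of Alon, Krivelevich and Sudakov \cite{AKS} on dense graphs.

\begin{cor}\label{cor:dense}
Let $k\ge2$, and let $X,Y$ be vertex sets in a graph $F$, not necessarily disjoint, with $|X|,|Y|\ge2^{27}k^2$. If at least $2^{-8}|X||Y|$ pairs $(x,y)\in X\times Y$ are adjacent, then $F$ contains a $\tk^{(2)}_k$.
\end{cor}

\begin{proof}
Let $m=2^9k$, and let $B$ consist of the $m$ vertices of $X$ with the most neighbours in $Y$. At least $2^{-8}m|Y|=2k|Y|$ pairs in $B\times Y$ are adjacent. The vertices of $Y$ with fewer than $k$ neighbours in $B$ account for at most $k|Y|$ of these pairs, and every other vertex of $Y$ accounts for at most $m$. Hence at least $k|Y|/m\ge m^2$ vertices of $Y$ have $k$ or more neighbours in $B$. At least $m^2-m>\binom m2$ of them lie outside $B$, so Lemma \ref{lem:greedy} shows that $F$ contains a $\tk^{(2)}_k$.
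\end{proof}

\subsection{Weights of walks}

\begin{defn}
Let $W=v_0v_1\dots v_j$ be a walk of length $j\ge1$. We call $W$ \textit{simple} if its vertices are distinct, except that $v_0=v_j$ is allowed. The \textit{weight} of $W$ is
\[
w(W)=\prod_{i=0}^{j}\frac{1}{\deg(v_i)}.
\]
We write $h_j(x,y)$ for the total weight of the simple walks of length $j$ from $x$ to $y$.
\end{defn}

Reversing walks shows that $h_j(x,y)=h_j(y,x)$. For $x\ne y$, the simple walks from $x$ to $y$ are exactly the paths. A closed simple walk goes round a cycle, or along one edge and back.

\section{Constructing balanced clique subdivisions from random paths}\label{sec:construct}

This section is devoted to the following lemma.

\begin{lemma}\label{lem:main}
Let $k\ge2$ and $q=2^{34}k^2$. Let $G$ be a nonempty graph with no isolated vertices and with maximum degree $\Delta$. Suppose that
\begin{equation}\label{eq:degree}
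\deg(x)\deg(y)\ge q\Delta\qquad\text{for every edge }xy.
\end{equation}
Then $G$ contains a balanced subdivision of $K_k$.
\end{lemma}

Condition \eqref{eq:degree} holds, for instance, in every regular graph of degree at least $q$.

Fix $k$, $q$ and $G$ as in the lemma for the rest of this section. By \eqref{eq:degree}, every vertex has degree at least $q$. Put
\[
\eps=\frac{32}{q}\qquad\text{and}\qquad b_j=\frac{\eps}{\Delta\,2^{j}j^{3}}\quad\text{for }j\ge1.
\]
We call a length $j$ \textit{light} if $h_j(x,y)\le b_j$ for all $x,y\in V(G)$, including $x=y$.

\begin{lemma}\label{lem:exceed}
The lengths $1$ and $2$ are light, but some length is not light.
\end{lemma}

\begin{proof}
We have $b_1>b_2=1/(q\Delta)$. By \eqref{eq:degree}, $h_1(x,y)\le1/(q\Delta)$ and
\[
h_2(x,y)\le\frac1{\deg(x)}\sum_{z\in N(x)\cap N(y)}\frac1{\deg(z)\deg(y)}\le\frac1{q\Delta}.
\]
This proves the first statement.

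Suppose that every length is light. Let $X_0,X_1,\dots$ be a random walk that starts at a fixed vertex and moves to a uniformly random neighbour at each step. When the walk is at $x$, the probability that its next $j$ steps form a closed simple walk is
\[
\deg(x)\,h_j(x,x)\le\Delta b_j=\eps2^{-j}j^{-3}.
\]
Let $p_i$ be the probability that $X_0,\dots,X_i$ are distinct, so that $p_0=1$. We show by induction that $p_{i+1}\ge p_i/2$ for all $i\ge0$.

If the first repeated vertex is $X_{i+1}$, then for some $1\le j\le i+1$ the vertices $X_0,\dots,X_{i+1-j}$ are distinct and the next $j$ steps form a closed simple walk. The induction hypothesis gives $p_{i+1-j}\le2^{j-1}p_i$. Hence, by the Markov property,
\[
p_i-p_{i+1}\le\sum_{j=1}^{i+1}p_{i+1-j}\cdot\eps2^{-j}j^{-3}\le\frac{\eps p_i}{2}\sum_{j\ge1}j^{-3}\le\frac{p_i}2,
\]
which completes the induction. So $p_i>0$ for every $i$. This is impossible for $i=|V(G)|$.
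\end{proof}

Let $\ell+2$ be the smallest length that is not light. Then $\ell\ge1$, and the lengths $1,\dots,\ell$ are light. Call a pair of distinct vertices $x,y$ \textit{heavy} if $h_\ell(x,y)\ge2^{-8}b_\ell$, and let $F$ be the graph on $V(G)$ whose edges are the heavy pairs.

\begin{lemma}\label{lem:heavy}
The graph $F$ contains a $\tk^{(2)}_k$.
\end{lemma}

\begin{proof}
Choose $u,v$ with $h_{\ell+2}(u,v)>b_{\ell+2}$, and note that $b_{\ell+2}\ge b_\ell/(4\cdot3^3)>2^{-7}b_\ell$. Let $\alpha$ be the proportion of the pairs in $N(u)\times N(v)$ that are heavy. Removing the two ends of a simple walk of length $\ell+2$ from $u$ to $v$ leaves a path of length $\ell$ from $N(u)$ to $N(v)$. As $\ell$ is light, it follows that
\[
2^{-7}b_\ell<h_{\ell+2}(u,v)\le\frac{1}{\deg(u)\deg(v)}\sum_{\substack{x\in N(u),\ y\in N(v)\\ x\ne y}}h_\ell(x,y)\le\alpha b_\ell+2^{-8}b_\ell.
\]
Thus $\alpha>2^{-8}$. Since $|N(u)|,|N(v)|\ge q$, Corollary \ref{cor:dense} applies with $X=N(u)$ and $Y=N(v)$.
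\end{proof}

For each edge $e=xy$ of $F$, choose independently a random path $P_e$ of length $\ell$ between $x$ and $y$ in $G$, taking each such path $P$ with probability
\begin{equation}\label{eq:prob}
\frac{w(P)}{h_\ell(x,y)}\le\frac{2^8w(P)}{b_\ell}.
\end{equation}
We say that two paths \textit{clash} if they share a vertex that is not an end of both.

\begin{lemma}\label{lem:clash}
For distinct edges $e,f$ of $F$, the probability that $P_e$ and $P_f$ clash is at most $1/(8k^2)$.
\end{lemma}

\begin{proof}
Every vertex of a path of length $\ell$ is within $\ell/2$ steps of one of its ends. So if $P_e$ and $P_f$ clash, then for one of the four choices of $x_0\in e$ and $y_0\in f$ they can be written as $P=x_0x_1\dots x_\ell$ and $Q=y_0y_1\dots y_\ell$, where
\begin{equation}\label{eq:meet}
x_s=y_t\quad\text{for some }0\le s,t\le\ell/2\text{ with }s+t\ge1.
\end{equation}
Fix $x_0$ and $y_0$, which also fixes $x_\ell$ and $y_\ell$. We bound the sum of $w(P)w(Q)$ over all pairs of paths $(P,Q)$ with these ends that satisfy \eqref{eq:meet}.

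For each such pair, choose $(s,t)$ in \eqref{eq:meet} with $s+t$ minimum, and let $z=x_s=y_t$. Split the pair into three walks
\[
U=x_0\dots x_s\,y_{t-1}\dots y_0,\qquad R=x_s\dots x_\ell,\qquad R'=y_t\dots y_\ell.
\]
The walk $U$ is simple. Indeed, a repeated vertex of $U$ has the form $x_i=y_j$ with $i\le s$ and $j<t$, and then $i=j=0$ by minimality. The vertex $z$ is counted once more in $U,R,R'$ than in $P,Q$, so
\[
w(P)w(Q)=\deg(z)\,w(U)w(R)w(R')\le\Delta\,w(U)w(R)w(R').
\]

Now fix $(s,t)$. The triple $(U,R,R')$ determines $(P,Q)$. The walk $U$ goes from $x_0$ to $y_0$, and once it is chosen, $z$ is known and so are the ends of $R$ and $R'$. The three lengths $s+t$, $\ell-s$ and $\ell-t$ lie between $1$ and $\ell$, so they are light. Therefore the pairs with this value of $(s,t)$ contribute at most
\[
\Delta\,b_{s+t}\,b_{\ell-s}\,b_{\ell-t}\le\frac{\eps}{2^{s+t}(s+t)^3}\cdot2^{s+3}b_\ell\cdot2^{t+3}b_\ell=\frac{2^6\eps\,b_\ell^2}{(s+t)^3},
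\]
where we used $\ell-s,\ell-t\ge\ell/2$.

There are at most $j+1$ pairs $(s,t)$ with $s+t=j$, and $\sum_{j\ge1}(j+1)j^{-3}<4$. So the whole sum is at most $2^8\eps b_\ell^2$. By \eqref{eq:prob}, and allowing for the four choices of $x_0$ and $y_0$, the probability of a clash is at most
\[
4\cdot2^8\eps b_\ell^2\cdot\Big(\frac{2^8}{b_\ell}\Big)^2=2^{26}\eps=\frac{2^{31}}{q}=\frac1{8k^2}.\qedhere
\]
\end{proof}

It remains to choose all the paths at once.

\begin{proof}[Proof of Lemma \ref{lem:main}]
By Lemma \ref{lem:heavy}, $F$ contains a copy $H$ of $\tk^{(2)}_k$, which has fewer than $k^2$ edges. For each pair of distinct edges $e,f$ of $H$, consider the event that $P_e$ and $P_f$ clash. It is mutually independent of the events that involve neither $e$ nor $f$, and fewer than $2k^2$ events involve $e$ or $f$. By Lemmas \ref{lem:clash} and \ref{lem:lll}, there is a choice of the paths $P_e$, $e\in E(H)$, in which no two clash.

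These paths are internally disjoint. Moreover, no vertex of $H$ is internal to any of them, because every vertex of $H$ is an end of one of them. Their union is therefore a $\mathsf{T}H^{(\ell)}$, which is a $\tk^{(2\ell)}_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We bound the number of edges in a smallest counterexample. Lemma \ref{lem:greedy} controls the edges at vertices of very large degree, and Lemma \ref{lem:main} controls the others.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a=\lfloor d/2\rfloor$ and $q=2^{34}k^2$. If the theorem fails, then for some $n\ge1$ there is an $n$-vertex graph $G$ with at least $an$ edges and no balanced subdivision of $K_k$. Take $n$ as small as possible, and delete edges so that $e(G)=an$. By minimality, every set $S\subseteq V(G)$ spans at most $a|S|$ edges. Let $r=\lceil3\log d\rceil$, and let $B$ be the set of vertices of degree greater than $2^r$. Then $|B|\le2an/d^3\le n/d^2$.

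We first count the edges that meet $B$. Let $A$ be the set of vertices outside $B$ with at least $k$ neighbours in $B$. By Lemma \ref{lem:greedy}, there is a graph $F$ on $B$ with $|A|$ edges such that $G$ contains a $\mathsf{T}F^{(2)}$. A $\tk^{(\ell)}_k$ in $F$ would give a $\tk^{(2\ell)}_k$ in $G$, so $F$ has no balanced subdivision of $K_k$. As $|B|<n$, minimality gives $|A|\le a|B|$. Hence $A\cup B$ spans at most $a(a+1)|B|\le n$ edges. Every vertex outside $A\cup B$ has at most $k-1$ neighbours in $B$, so at most $kn$ edges meet $B$.

Next we count the remaining edges. For $0\le i\le r$, let
\[
V_i=\{v\in V(G):2^{i-1}<\deg_G(v)\le2^i\},
\]
and let $G_i$ be the spanning subgraph of $G$ formed by the edges $xy$ with $y\in V_i$ and $\deg_G(x)\le2^i$. Every edge that misses $B$ lies in some $G_i$. For as long as possible, delete from $G_i$ a vertex that has current degree less than $8q$, or that lies in $V_i$ and has current degree less than $2^{i-3}$. If a nonempty graph $G'$ remains, then it has no isolated vertices, and each of its edges $xy$ has an end in $V_i$, so that
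\[
\deg_{G'}(x)\deg_{G'}(y)\ge8q\cdot2^{i-3}=q2^i\ge q\Delta(G').
\]
Lemma \ref{lem:main} then gives a balanced subdivision of $K_k$, a contradiction. So every vertex is deleted, and
\[
e(G_i)\le8qn+2^{i-3}|V_i|\le8qn+\frac14\sum_{v\in V_i}\deg_G(v).
\]

The degrees in $G$ sum to $2an$, so adding up all the edges gives
\[
an\le kn+8q(r+1)n+\frac{an}2.
\]
Thus $a\le2k+16q(r+1)$. Since $r+1\le5\log d$, we obtain
\[
d<2a+2\le4k+2+160q\log d<2^8q\log d=2^{42}k^2\log d,
\]
contrary to the assumption on $d$.
\end{proof}

\end{document}
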